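\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ve}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Run}{Run}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Scheduling the restarts of accelerated methods\\ without any strong convexity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, all the complexity bounds that a first-order method can guarantee when its coefficients are fixed in advance and the condition number $\kappa$ is unknown. Our main result is that a bound is attainable if and only if the region of the plane $(\sqrt{\kappa-1},\log(1/\epsilon))$ that it promises to solve in $t$ passes has area $O(t)$. Scheduled restarts attain every such bound, for proximal gradient, coordinate descent and finite sums. For instance, $\sqrt\kappa(\log\kappa)^{1+\gamma}\log(1/\epsilon)$ is attainable exactly when $\gamma>0$. Finally, we show that a gradient method which stays within a large factor $C$ of the optimal complexity must adapt its coefficients on the order of $(\log t)/C$ times in $t$ iterations, and that this is enough.
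\end{abstract}

\section{Introduction}

\subsection{Motivation}

Accelerated gradient methods~\cite{Nes83,Tseng} minimize a convex function
\[
F(x)=f(x)+\psi(x),\qquad x\in\R^d,
\]
where $f$ is smooth and $\psi$ has a simple proximal operator. Suppose that $F$ grows quadratically away from its minimizers, with condition number $\kappa$. Restarting every $O(\sqrt\kappa)$ iterations then multiplies the optimality gap by $\epsilon=e^{-\ell}$ in $O(\sqrt\kappa\,\ell)$ iterations, which is optimal~\cite{NN85,Nes13}. Accelerated coordinate descent~\cite{FR15} and accelerated variance reduction~\cite{AZ} behave in the same way if we count passes over the data. In all three cases the period depends on $\kappa$, which is seldom known.

One remedy is to run tests on the iterates and adjust the method accordingly~\cite{Nes13,OC15}. Suitable tests recover the optimal complexity~\cite{AKL}. Under H\"olderian growth, their overhead has been reduced in a series of works~\cite{RA20,RG22,WG26,JTZ26}. Tests have a price, though. In a distributed or incremental implementation, each of them requires a global sum. They also make the output of a linear solver a nonlinear function of the right-hand side.

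Arjevani and Shamir~\cite{AS16} call a method \emph{oblivious} when its coefficients do not depend on what it observes, and they ask what such methods can achieve. They state that without the strong convexity constant, one cannot improve on $\tilde\Omega(\kappa\ell)$. Arjevani~\cite{A17} states the analogous bound for finite sums. This has been taken to mean that acceleration with predetermined steps requires knowing $\kappa$, see for instance~\cite{BA19}.

On the positive side, Fercoq and Qu~\cite{FQ16} proved that a restart at a convex combination of the iterates contracts a fixed Lyapunov function, whatever the period. Every fixed period therefore gives linear convergence. However, the complexity is proportional to $\kappa$ once the period is too short. The same authors later gave a sequence of periods with complexity of order $\sqrt\kappa\,\ell\log(\kappa\ell)$~\cite{FQ20}. This bound is accelerated but no longer gives a linear rate. To our knowledge, it was not known whether one schedule can be both linearly convergent and accelerated, which bounds are attainable at all, or how many tests are needed to reach $O(\sqrt\kappa\,\ell)$.

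\subsection{Contributions}

In this paper, we answer these three questions up to absolute constants. The idea that we take from~\cite{FQ16} is that a restart with a wrong period loses time but never loses progress. Periods meant for different condition numbers can thus be concatenated in any order, and designing an oblivious method becomes a scheduling problem on one machine.

We show that no oblivious method does better than such a schedule. Represent the requirement ``accuracy $e^{-\ell}$ for condition number $\kappa$'' by the rectangle $[0,\sqrt{\kappa-1}]\times[0,\ell]$. The number of passes needed to satisfy a family of requirements is of the order of the area of the union of their rectangles. This holds for all deadlines simultaneously. The lower bound covers randomized methods and uses only quadratics, while the upper bound covers nonsmooth composite problems with quadratic growth.

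In particular, for every $\gamma>0$ a single oblivious method has complexity
\begin{equation}\label{eq:headline}
O\Big(\sqrt\kappa\,\ell\,\min\big\{\log(\kappa\ell),\ (\log\kappa)^{1+\gamma},\ (\log 2\ell)^{1+\gamma}\big\}\Big),
\end{equation}
and neither exponent $1+\gamma$ can be replaced by $1$. So the lower bounds stated in~\cite{AS16,A17} do not hold as statements about large $\kappa$ (see Remark~\ref{rem:gd}). Under H\"olderian growth of any fixed order $p>2$, an explicit schedule has no logarithmic overhead at all.

We then allow a few tests. For deterministic full-gradient methods, we find the trade-off between their number and the complexity: a factor $C$ above the optimum corresponds to $\Theta((\log t)/C)$ tests in the first $t$ iterations.

Lower bounds through residual polynomials go back to~\cite{Nem92}, and to~\cite{AS16,AS16b} for oblivious methods. For a deterministic method on quadratics with a fixed number of iterations, our question is one about fast decreasing polynomials. Ivanov and Totik~\cite{IT90} solved it, and the integral in Corollary~\ref{cor:tests}(i) is theirs. What we add is that nonquadratic, nonsmooth and randomized problems obey the same law at all times, together with the results on H\"olderian growth and on tests.

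Sections~\ref{sec:problem} and~\ref{sec:run} present the setting and the properties of a single run. Section~\ref{sec:oblivious} characterizes the attainable bounds and Section~\ref{sec:tests} studies methods with few tests. Section~\ref{sec:illus} illustrates the results.

\section{Oblivious gradient schemes}\label{sec:problem}

\subsection{Problem and assumptions}

We minimize $F=f+\psi$ on $\R^d$, where $f$ is convex and differentiable and $\psi$ is proper, closed and convex. The set $X_*$ of minimizers is nonempty and we write $\delta(x)=F(x)-\min F$. We consider two models, each with an integer parameter $n\ge1$.
\begin{itemize}
\item[(CD)] The variable has $n$ blocks, $x=(x^1,\dots,x^n)$, and $\psi(x)=\sum_i\psi^i(x^i)$. The partial gradient $\nabla_if$ is $1$-Lipschitz in $x^i$. A \emph{call} with index $i$ returns $\nabla_if(y)$.
\item[(FS)] We have $f=\sum_{i=1}^nf_i$, where each $f_i$ is convex with a $1$-Lipschitz gradient. A \emph{call} with index $i$ returns $\nabla f_i(y)$.
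\end{itemize}
For $n=1$, both reduce to the full-gradient model. A \emph{pass} is $n$ calls. The Lipschitz constants are known and have been set to $1$ by scaling. We say that the problem has condition number at most $\kappa$ if
\begin{equation}\label{eq:qg}
\dist(x,X_*)^2\le2\kappa\,\delta(x),\qquad x\in\dom\psi .
\end{equation}

\begin{remark}
Strong convexity with constant $1/\kappa$ implies~\eqref{eq:qg}. For a $\mu$-strongly convex average of $n$ functions with $L$-Lipschitz gradients, our scaling gives $\kappa=L/(n\mu)$. Then $\sqrt\kappa$ passes amount to the usual $\sqrt{nL/\mu}$ calls.
\end{remark}

\subsection{Oblivious methods and complexity targets}

\begin{definition}\label{def:obl}
A method starts from $\hat x_0\in\dom\psi$. It makes calls and evaluates proximal operators of $\psi$, or of the $\psi^i$, and it outputs a point $\hat x_k$ after $k$ calls. It is \emph{oblivious} if every query point and every output is a linear function of $\hat x_0$ and of the earlier answers, and if these linear functions, the indices and the proximal step sizes are chosen independently of the problem. They may be random.
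\end{definition}

For $\kappa\ge1$, let $\varrho_k(\kappa)$ be the supremum of $\Exp[\delta(\hat x_k)]/\delta(\hat x_0)$ over all problems satisfying~\eqref{eq:qg} and all $\hat x_0\in\dom\psi\setminus X_*$. It is nondecreasing in $\kappa$.

A \emph{target} is any function $T:[2,\infty)\times[1,\infty)\to[1,\infty]$. A method \emph{meets} $T$ if
\[
\varrho_k(\kappa)\le e^{-\ell}\qquad\text{whenever } k\ge n\,T(\kappa,\ell).
\]
The target is \emph{attainable} if some oblivious method meets a constant multiple of it. We define
\begin{equation}\label{eq:area}
\cA_T(t)=\text{area of }\bigcup_{(\kappa,\ell):\ T(\kappa,\ell)\le t}[0,\sqrt{\kappa-1}]\times[0,\ell].
\end{equation}

\subsection{Two accelerated schemes}

Algorithm~\ref{alg:cd} is APPROX~\cite{FR15}, which is the accelerated proximal gradient method~\cite{Tseng} when $n=1$. Algorithm~\ref{alg:fs} is a simplified form of Katyusha~\cite{AZ}, close to~\cite{ZSC}. Both are oblivious, and both use the recursion
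\[
\frac1{\theta_{k+1}}=\frac12+\sqrt{\frac14+\frac1{\theta_k^2}} .
\]

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Set $x_0=z_0=x$ and $\theta_0=1/n$.
\FOR{$k=0,\dots,nm-1$}
\STATE $y_k=(1-\theta_k)x_k+\theta_kz_k$
\STATE Draw $i$ uniformly and keep the other blocks of $z_k$ unchanged.
\STATE $z_{k+1}^i=\arg\min_z\big\{\ve{\nabla_if(y_k)}{z}+\frac{n\theta_k}2\norm{z-z_k^i}^2+\psi^i(z)\big\}$
\STATE $x_{k+1}=y_k+n\theta_k(z_{k+1}-z_k)$
\ENDFOR
\STATE Return $x_{nm}$.
\end{algorithmic}
\caption{$\Run(x,m)$ in model (CD)}\label{alg:cd}
\end{algorithm}

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Set $x_0=z_0=x$ and $\theta_0=1/2$.
\FOR{$k=0,\dots,m-1$}
\STATE Compute $\nabla f(x_k)$ and set $z_{k,0}=z_k$.
\FOR{$s=0,\dots,n-1$}
\STATE $y=(1-\theta_k)x_k+\theta_kz_{k,s}$
\STATE Draw $i$ uniformly and set $g=\nabla f(x_k)+n(\nabla f_i(y)-\nabla f_i(x_k))$.
\STATE $z_{k,s+1}=\arg\min_z\big\{\ve{g}{z}+\frac{3n\theta_k}2\norm{z-z_{k,s}}^2+\psi(z)\big\}$
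\ENDFOR
\STATE $z_{k+1}=z_{k,n}$ and $x_{k+1}=(1-\theta_k)x_k+\frac{\theta_k}n\sum_{s=1}^nz_{k,s}$
\ENDFOR
\STATE Return $x_m$.
\end{algorithmic}
\caption{$\Run(x,m)$ in model (FS)}\label{alg:fs}
\end{algorithm}

A run costs $m$ passes in model (CD) and $3m$ passes in model (FS). We call $\Run(x,10\cdot2^j)$ a \emph{run of level $j$}, for integers $j\ge0$. Our restarted methods chain such runs, each starting at the point returned by the previous one. Their output $\hat x_k$ is the point returned by the last completed run, or $\hat x_0$ if there is none.

\section{Convergence results for a single run}\label{sec:run}

The estimates of this section are standard. We need them at a reference point that is not a minimizer, so we prove the first one in Appendix~\ref{app:run}.

\begin{proposition}\label{prop:run}
Let $x\in\dom\psi$ and $x^+=\Run(x,m)$, in either model. There are constants $0\le\alpha\le8/m^2$ and $0\le\beta\le6/m^2$ such that for all $u\in\dom\psi$,
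\begin{equation}\label{eq:run}
\Exp[F(x^+)]-F(u)\le\alpha\,(F(x)-F(u))+\beta\norm{x-u}^2 .
\end{equation}
\end{proposition}

\begin{proposition}[Restarting at any period]\label{prop:restart}
A run of any level $j$ satisfies
\begin{align}
\Exp[\delta(x^+)]&\le\delta(x),\label{eq:noharm}\\
\Exp[\delta(x^+)]&\le\frac{8\delta(x)+6\dist(x,X_*)^2}{100\cdot4^j}.\label{eq:progress}
\end{align}
If~\eqref{eq:qg} holds with $\kappa\le1+4^j$, then $\Exp[\delta(x^+)]\le\delta(x)/e$.
\end{proposition}
\begin{proof}
Take $u=x$ in~\eqref{eq:run} to get~\eqref{eq:noharm}. Take for $u$ the projection of $x$ on $X_*$ to get~\eqref{eq:progress}. The last claim follows from
\begin{equation}\label{eq:032}
\frac{8+12(1+4^j)}{100\cdot4^j}\le0.32<\frac1e .\qedhere
\end{equation}
\end{proof}

\begin{remark}
Proposition~\ref{prop:restart} is the principle of~\cite{FQ16}, with $\delta$ as the Lyapunov function; see also~\cite{FQ19}. The point is that~\eqref{eq:noharm} has constant exactly $1$ and involves neither $\kappa$ nor the period. Our schedules contain arbitrarily many runs that are too short for the problem at hand, so a constant larger than $1$ would be useless.
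\end{remark}

For $\kappa\ge2$, we denote by $j(\kappa)=\lceil\log_2\sqrt{\kappa-1}\,\rceil$ the first level at which the contraction by $e$ is guaranteed.

\section{Restarted methods without tests}\label{sec:oblivious}

\subsection{The area inequality}

We first bound what any oblivious method can do in $k$ calls. The following lemma is a form of the classical Bernstein--Walsh inequality.

\begin{lemma}\label{lem:poly}
Let $P$ be a real polynomial of degree at most $m$ with $P(0)=1$, and let $E(\tau)=-\log\big(P(1/(1+\tau^2))^2\big)$. For all $R>0$,
\[
\int_0^RE(\tau)\,\frac{R\,d\tau}{\sqrt{R^2-\tau^2}}\le2\pi m .
\]
\end{lemma}
\begin{proof}
Since $P(0)=1$, the function $(1+\tau^2)^mP(1/(1+\tau^2))$ is a monic polynomial of degree $m$ in $\tau^2$. So there are complex numbers $w_1,\dots,w_m$ such that
\[
E(\tau)=2\sum_{i=1}^m\big(\log(\tau^2+1)-\log|\tau^2-w_i|\big).
\]
Put $\tau=R\sin\vartheta$, so that the measure becomes $R\,d\vartheta$ on $[0,\pi/2]$. Given $w\in\mathbb C$, choose $\zeta$ with $|\zeta|\ge1$ and $\zeta+\zeta^{-1}=2-4w/R^2$. Then
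\[
|R^2\sin^2\vartheta-w|=\tfrac{R^2}4\,|e^{2\mathrm i\vartheta}-\zeta|\,|e^{2\mathrm i\vartheta}-\zeta^{-1}| .
\]
By symmetry and Jensen's formula, the mean of $\log|R^2\sin^2\vartheta-w|$ over $[0,\pi/2]$ is $\log(R^2/4)+\log|\zeta|$. We always have $\log|\zeta|\ge0$. For $w=-1$, we have $\log|\zeta|=2\arsinh(1/R)\le2/R$. Hence the mean of $E$ is at most $4m/R$, and it remains to multiply by $\pi R/2$.
\end{proof}

\begin{theorem}[Area inequality]\label{th:area}
In either model, every oblivious method satisfies for all $k$
\[
\int_0^\infty\max\Big(0,\ \log\frac1{\varrho_k(1+\tau^2)}\Big)\,d\tau\le\frac{2\pi k}n .
\]
This remains true if $\varrho_k$ is restricted to strongly convex quadratics.
\end{theorem}
\begin{proof}
The indices do not depend on the problem. So there is an index $i$ such that the number $m$ of calls with index $i$, among the first $k$, satisfies $\Exp[m]\le k/n$. Let $a$ be a unit vector, supported on block $i$ in model (CD). For $\lambda\in(0,1]$, set $\hat x_0=0$, $\psi=0$ and
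\[
f(x)=\tfrac12\norm x^2-\tfrac{1-\lambda}2\ve ax^2-\ve ax .
\]
In model (FS), take $f_i=f$ and let the other summands vanish. This problem has condition number at most $1/\lambda$ and its minimizer is $a/\lambda$.

Proximal operators are the identity, and calls with another index apply linear maps that do not depend on $\lambda$. All vectors vanish until the first call with index $i$, which returns $-a$. Each later call with index $i$ raises the degree in $\lambda$ by at most one. Thus $P(\lambda)=1-\lambda\ve a{\hat x_k}$ is a random polynomial of degree at most $m$, with $P(0)=1$. Moreover,
\[
\delta(\hat x_k)\ge\tfrac\lambda2\big(\ve a{\hat x_k}-1/\lambda\big)^2=P(\lambda)^2\,\delta(\hat x_0).
\]
Hence $\Exp[P(\lambda)^2]\le\varrho_k(1/\lambda)$. By Jensen's inequality, $\log(1/\varrho_k(1+\tau^2))\le\Exp[E(\tau)]$.

Let $R>0$ be such that $\varrho_k(1+R^2)\le1$. Then $\varrho_k(1+\tau^2)\le1$ on $[0,R]$. The negative part of $E$ is at most $P^2$, so we may exchange the expectation and the integral in Lemma~\ref{lem:poly}. As the weight there is at least $1$,
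\[
\int_0^R\log\frac1{\varrho_k(1+\tau^2)}\,d\tau\le2\pi\,\Exp[m]\le\frac{2\pi k}n .
\]
We conclude by taking the supremum over such $R$.
\end{proof}

\begin{remark}\label{rem:gd}
The constant is sharp on quadratics. For $n=1$, gradient descent has $\varrho_k(\kappa)=(1-1/\kappa)^{2k}$ on them, and $\int_0^\infty2k\log(1+\tau^{-2})\,d\tau=2\pi k$. So an oblivious method that beats gradient descent on an interval of condition numbers must be slower for some other $\kappa$. As we understand it, the argument of~\cite{AS16,A17} is a comparison of this kind, made for $\kappa$ close to $1$. It does not prevent us from giving up a constant factor for small $\kappa$ and spending the area on large $\kappa$.
\end{remark}

\subsection{Restarting by earliest deadline}

We now show that the area can be spent in any way we wish. Given a target $T$, we introduce one \emph{job} for each pair of integers $j\ge0$, $i\ge1$. It consists of one run of level $j$ and its deadline is
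\[
D(j,i)=\inf\{T(\kappa,\ell):\ j(\kappa)=j,\ \lceil\ell\rceil\ge i\}.
\]
Algorithm~\ref{alg:edf} applies the earliest deadline rule of Jackson~\cite{J55}.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Set $x=\hat x_0$. List the jobs with $D(j,i)<\infty$ by nondecreasing deadline.
\FOR{each job $(j,i)$ in the list}
\STATE $x\leftarrow\Run(x,10\cdot2^j)$
\ENDFOR
\end{algorithmic}
\caption{Scheduled restart for the target $T$}\label{alg:edf}
\end{algorithm}

\begin{theorem}[Attainable targets]\label{th:main}
Consider either model and any target $T$.
\begin{enumerate}
\item[(i)] If an oblivious method meets $T$, then $\cA_T(t)\le4\pi t$ for all $t>0$.
\item[(ii)] If $\cA_T(t)\le ct$ for all $t>0$, then Algorithm~\ref{alg:edf} is well defined and meets $240\,c\,T$.
\end{enumerate}
Hence $T$ is attainable if and only if $\sup_{t>0}\cA_T(t)/t<\infty$.
\end{theorem}
\begin{proof}
(i) The area is zero for $t<1$. For $t\ge1$, let $k=\lceil nt\rceil\le2nt$. If $T(\kappa,\ell)\le t$, then $\varrho_k(1+\tau^2)\le e^{-\ell}$ for all $\tau\le\sqrt{\kappa-1}$. So all the rectangles of~\eqref{eq:area} lie under the graph of the integrand of Theorem~\ref{th:area}.

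(ii) To the job $(j,i)$ we attach the cell
\[
(2^{j-2},2^{j-1}]\times\big(\tfrac{i-1}2,\tfrac i2\big].
\]
The cells are disjoint. A job costs at most $30\cdot2^j$ passes, which is $240$ times the area of its cell. If $j(\kappa)=j$ and $\lceil\ell\rceil\ge i$, then $2^{j-1}<\sqrt{\kappa-1}$ and $i/2\le\ell$, so the cell lies in $[0,\sqrt{\kappa-1}]\times[0,\ell]$.

Therefore the cells of the jobs with deadline at most $t$ have total area at most $\cA_T(t')\le ct'$, for every $t'>t$. These jobs are finitely many, so the list exists, and they are all completed within $240\,ct$ passes.

Now let $t=T(\kappa,\ell)<\infty$. The jobs $(j(\kappa),i)$, $1\le i\le\lceil\ell\rceil$, have deadline at most $t$. By Proposition~\ref{prop:restart}, each of them divides the expected gap by $e$, and no other job increases it. Thus $\varrho_k(\kappa)\le e^{-\ell}$ for all $k\ge240\,c\,n\,t$.

The last assertion follows from (i), (ii) and the identity $\cA_{cT}(t)=\cA_T(t/c)$.
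\end{proof}

No regularity of $T$ was needed. For the usual forms of complexity bounds, the criterion becomes an integral test.

\begin{coro}\label{cor:tests}
Let $h:[2,\infty)\to[1,\infty)$ and $g:[1,\infty)\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] The target $h(\kappa)\,\ell$ is attainable if and only if $\displaystyle\int_2^\infty\frac{d\kappa}{\sqrt\kappa\,h(\kappa)}<\infty$.
\item[(ii)] The target $\sqrt\kappa\,g(\ell)$ is attainable if and only if $\displaystyle\int_1^\infty\frac{d\ell}{g(\ell)}<\infty$.
\item[(iii)] For a prescribed $\ell_0$, an oblivious method reaches accuracy $e^{-\ell_0}$ in $240\sqrt\kappa\,\ell_0$ passes for every $\kappa\ge2$.
\item[(iv)] The minimum of finitely many attainable targets is attainable.
\end{enumerate}
\end{coro}
\begin{proof}
We write $(\tau,\ell)$ for a point of the plane.

(i) Let $H(\tau)=h(1+\max(\tau,1)^2)$. The union in~\eqref{eq:area} is contained in $\{\ell\le t/H(\tau)\}$. It contains the part $\tau\le R$ of this set as soon as $t\ge H(R)$. Hence $\sup_t\cA_T(t)/t=\int_0^\infty d\tau/H(\tau)$, and we substitute $\kappa=1+\tau^2$.

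(ii) Let $G(\ell)=g(\max(\ell,1))$. The union is contained in $\{\tau\le t/G(\ell)\}$. Since $\sqrt{\kappa-1}\ge\sqrt{\kappa/2}$, it contains $\{\ell\le R,\ \tau\le t/(\sqrt2\,G(\ell))\}$ as soon as $t\ge\sqrt2\,G(R)$. So $\sup_t\cA_T(t)/t$ is within a factor $\sqrt2$ of $\int_0^\infty d\ell/G(\ell)$.

(iii) Take $T(\kappa,\ell_0)=\sqrt\kappa\,\ell_0$, and $T=\infty$ for other values of $\ell$. Then $\cA_T(t)\le t$.

(iv) We have $\cA_{\min(T,T')}\le\cA_T+\cA_{T'}$.
\end{proof}

\begin{remark}
The condition in (i) remains necessary for $h(\kappa)\ell+b(\kappa)$, with any finite nondecreasing $b\ge0$. Indeed, for fixed $R$ we only replace $t$ by $t-b(1+R^2)$ in the lower estimate of the area. So a prefactor that depends on $\kappa$ does not help.
\end{remark}

\subsection{H\"olderian growth}

The overhead in~\eqref{eq:headline} is specific to quadratic growth. Let $\delta_0=\delta(\hat x_0)>0$ and suppose that, for some $p\in[2,\infty]$ and $\kappa\ge1$,
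\begin{equation}\label{eq:holder}
\dist(x,X_*)^2\le\kappa\,\delta_0\Big(\big(\delta(x)/\delta_0\big)^{2/p}+\delta(x)/\delta_0\Big),\qquad x\in\dom\psi .
\end{equation}
For $p=2$ this is~\eqref{eq:qg}. On the initial sublevel set it is the usual H\"olderian error bound of order $p$. When runs are deterministic, only that set matters, by~\eqref{eq:noharm}.

The following explicit schedule is in the spirit of~\cite{LSZ93,FQ20}. Let $N_i=\lceil2^i/(i+1)^2\rceil$, which is a nondecreasing sequence. For $r=0,1,2,\dots$, \emph{phase $r$} performs $N_{r-j}$ runs of level $j$, for $j=0,1,\dots,r$ in this order.

\begin{theorem}\label{th:holder}
Assume~\eqref{eq:holder}, let $0<\epsilon\le1/e$ and set $q=\min\big(\lceil\log\frac1\epsilon\rceil,\lceil\frac{2p}{p-2}\rceil\big)$. In either model, this schedule satisfies $\Exp[\delta(\hat x_k)]\le\epsilon\,\delta_0$ whenever
\[
k\ge c\,n\sqrt\kappa\;\epsilon^{-(\frac12-\frac1p)}\;q\log^2(2q),
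\]
where $c$ is an absolute constant.
\end{theorem}
\begin{proof}
Let $\nu=1-2/p$ and $\ell=\log(1/\epsilon)$. Suppose that a random point $x$ satisfies $\Exp[\delta(x)]\le\delta_0e^{-i}$, with $i\ge0$. The right-hand side of~\eqref{eq:holder} is concave and nondecreasing in $\delta(x)$, so
\[
\Exp[\dist(x,X_*)^2]\le2\kappa e^{\nu i}\,\delta_0e^{-i}.
\]
By~\eqref{eq:progress} and~\eqref{eq:032}, a run of level $j_i=\lceil\log_4(\kappa e^{\nu i})\rceil$ then gives $\Exp[\delta(x^+)]\le\delta_0e^{-i-1}$. By~\eqref{eq:noharm}, it is enough that the schedule contain the levels $j_0,\dots,j_{\lceil\ell\rceil-1}$ as a subsequence.

This sequence is nondecreasing. It takes each value at most $q$ times, because $\log4<2$ and $2/\nu=2p/(p-2)$. Its last term $J$ satisfies $2^J\le2\sqrt\kappa\,e^{\nu\ell/2}$. Let $i_0$ be the first index with $N_{i_0}\ge q$, so that $2^{i_0}=O(q\log^2(2q))$. Phase $J+i_0$ has at least $q$ runs of each level $j\le J$, in increasing order, and so it contains the subsequence.

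Finally, phase $r$ costs at most $30\sum_{j\le r}2^jN_{r-j}\le30(\pi^2/6+2)2^r$ passes. So phase $J+i_0$ ends within $220\cdot2^{J+i_0}$ passes.
\end{proof}

For fixed $p>2$, the factor $q$ is bounded. We thus obtain the order $\epsilon^{-(1/2-1/p)}$ of the optimally tuned restart~\cite{NN85,RA20}. The schedule uses none of $p$, $\kappa$ and $\epsilon$, and it never evaluates $F$.

\section{Restarted methods with few tests}\label{sec:tests}

By Corollary~\ref{cor:tests}, the target $\sqrt\kappa\,\ell$ is not attainable without looking at the problem. We now ask how often one has to look.

In this section $n=1$ and methods are deterministic. The linear functions of Definition~\ref{def:obl} are linear combinations with scalar coefficients, as in Algorithm~\ref{alg:cd}. A \emph{method with tests} has test times $0=t_0<t_1<\cdots$, counted in calls. At time $t_s$, it may read $\hat x_0$ and all the answers received so far, and evaluate $F$ at any linear combination of them. It then chooses $t_{s+1}\le\infty$, together with all the coefficients and step sizes that produce calls $t_s+1,\dots,t_{s+1}$ and the corresponding outputs. We do not count $t_0$ as a test. The method has \emph{overhead} $C$ if it meets the target $C\sqrt\kappa\,\ell$.

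Algorithm~\ref{alg:tests} uses each test to select $O(B)$ levels, and it shares the next $B$ phases among them. All its runs use Algorithm~\ref{alg:cd}.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Choose an integer $B\ge1$. Set $x=\hat x_0$ and $\cL=\{0,\dots,B\}$.
\FOR{$r=0,1,2,\dots$}
\STATE For each $j\in\cL$ with $j\le r$, update $x$ by $2^{r-j}$ runs of level $j$. \quad(phase $r$)
\IF{$r$ is a positive multiple of $B$}
\STATE $x^+=\Run(x,10\cdot2^r)$
\STATE Test: $\hat\ell=\log\dfrac{F(\hat x_0)-F(x^+)}{F(x)-F(x^+)}$, with $\hat\ell=\infty$ if the denominator is zero.
\STATE Let $\hat\jmath$ be the smallest integer $j\ge0$ such that $2^{r-j}\le\hat\ell+1$.
\STATE $\cL\leftarrow\{\hat\jmath,\dots,\hat\jmath+B+1\}\cup\{r+1,\dots,r+B\}$ and $x\leftarrow x^+$
\ENDIF
\ENDFOR
\end{algorithmic}
\caption{Scheduled restart with a test every $B$ phases}\label{alg:tests}
\end{algorithm}

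\begin{theorem}[Few tests are enough]\label{th:upper}
Algorithm~\ref{alg:tests} has overhead $400B$. On every problem, it makes at most $(\log_2t)/B$ tests within the first $t$ calls.
\end{theorem}
\begin{proof}
By~\eqref{eq:noharm}, $F$ is nonincreasing along the restart points. So $\hat\ell\ge0$ and $\hat\jmath$ is well defined. Assume~\eqref{eq:qg} with $\kappa\ge2$, and write $j_*=j(\kappa)$ and $\Lambda(x)=\log(\delta(\hat x_0)/\delta(x))$. We show by induction that
\begin{equation}\label{eq:inv}
\Lambda(x)\ge2^{r-j_*}\quad\text{at the end of each phase } r\ge j_* .
\end{equation}
If $j_*\in\cL$ during phase $r$, this follows from Proposition~\ref{prop:restart}. That covers the case $r\le B$. For $r>B$, let $J$ be the phase after which $\cL$ was last updated, so that $J<r\le J+B$. If $j_*>J$, then again $j_*\in\cL$.

Suppose now that $j_*\le J$, and let $x$ and $x^+$ be the points used in that test. By induction, $\Lambda(x)\ge2^{J-j_*}\ge1$, and we may assume that $\delta(x)>0$. Since $J\ge j_*$, we have $\delta(x^+)\le\delta(x)/e$. So the numerator and the denominator in the test are within a factor $1-1/e$ of $\delta(\hat x_0)$ and $\delta(x)$ respectively. This gives $|\hat\ell-\Lambda(x)|\le1$. In particular $2^{J-j_*}\le\hat\ell+1$, that is, $\hat\jmath\le j_*$. Then either $j_*\in\cL$, or $j_*\ge\hat\jmath+B+2$. In the second case,
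\[
2^{r-j_*}\le2^{J-\hat\jmath-2}\le\frac{\Lambda(x)+2}4\le\Lambda(x),
\]
so the required accuracy had already been reached and is kept. This proves~\eqref{eq:inv}.

The set $\cL$ has at most $2B+2$ elements. Phase $r$, with its possible extra run, costs at most $10(2B+3)2^r\le50B\,2^r$ calls, and so it ends within $100B\,2^r$ calls. Accuracy $e^{-\ell}$ is reached in phase $r=j_*+\lceil\log_2\ell\rceil$, for which $2^r\le4\sqrt\kappa\,\ell$. Finally, the $s$th test follows a run of more than $2^{sB}$ calls.
\end{proof}

\begin{theorem}[Tests are necessary]\label{th:lower}
Let $C\ge1$, $t\ge1$ and $d\ge4t+4$. Consider any method with tests that has overhead $C$ on $\R^d$. There is a strongly convex quadratic, with condition number at most $(2t+2)^2$, on which it makes at least
\[
\Big\lfloor\frac{\log(t+1)}{10\,C}\Big\rfloor
\]
tests within the first $t$ calls.
\end{theorem}

The proof is in Appendix~\ref{app:tests}. It shows that a test at time $t_s$ cannot separate the condition numbers above $t_s^2$. The area inequality then limits the time until the next test.

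Together, the two theorems give the order $(\log t)/C$ for every $C\ge400$ and large $t$. In particular, no bounded number of tests yields the optimal complexity, whereas $O(\log\kappa+\log\log(1/\epsilon))$ evaluations of $F$ do.

\section{Illustration of the theoretical bounds}\label{sec:illus}

Table~\ref{tab:targets} applies Theorem~\ref{th:main} to a few targets. All the lines except the fifth follow from Corollary~\ref{cor:tests}. For the fifth, the inequality $\sqrt\kappa\,\ell\log(\kappa\ell)\le t$ implies $\sqrt\kappa\,\ell\le u$ with $u=O(t/\log t)$. The rectangles with $\sqrt\kappa\,\ell\le u$ cover an area of at most $u(1+\log u)=O(t)$. Taking the minimum of the last three lines gives~\eqref{eq:headline}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Target, in passes & Attainable & Comment\\
\hline
$\kappa\,\ell$ & yes & one fixed period~\cite{FQ16}\\
$\sqrt\kappa\,\ell$ & no & needs $\Theta(\log t)$ tests when $n=1$\\
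$\sqrt\kappa\,\ell\,\log\kappa$ & no & \\
$\sqrt\kappa\,\ell\,\log2\ell$ & no & \\
$\sqrt\kappa\,\ell\,\log(\kappa\ell)$ & yes & the order obtained in~\cite{FQ20}\\
$\sqrt\kappa\,\ell\,(\log\kappa)^{1+\gamma}$ & yes & linear and accelerated rate\\
$\sqrt\kappa\,\ell\,(\log2\ell)^{1+\gamma}$ & yes & optimal dependence on $\kappa$\\
\hline
\end{tabular}
\caption{Attainable and unattainable targets, for $\ell=\log(1/\epsilon)$ and any $\gamma>0$. The answers are the same for proximal gradient, coordinate descent and finite sums.}\label{tab:targets}
\end{table}

The constants in Theorem~\ref{th:main} are far apart and we have not tried to optimize them. We do not know the exact constant for nonquadratic problems, and we have proved the trade-off of Section~\ref{sec:tests} only for deterministic full-gradient methods.

\appendix

\section{Analysis of a single run}\label{app:run}

We prove Proposition~\ref{prop:run}, following the arguments of~\cite{FR15} and~\cite{AZ,ZSC}. The recursion on $\theta_k$ gives
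\begin{equation}\label{eq:theta}
\frac{1-\theta_{k+1}}{\theta_{k+1}^2}=\frac1{\theta_k^2},\qquad\theta_{k+1}\le\theta_k,\qquad\theta_k\le\frac2{k+2/\theta_0}.
\end{equation}
For each algorithm, we find a constant $c$ and quantities $\Phi_k\ge F(x_k)$, with $\Phi_0=F(x)$, such that
\begin{equation}\label{eq:step}
\Exp[\Phi_{k+1}]-F(u)\le(1-\theta_k)\big(\Exp[\Phi_k]-F(u)\big)+c\,\theta_k^2\,\Exp\big[\norm{z_k-u}^2-\norm{z_{k+1}-u}^2\big].
\end{equation}
Divide by $\theta_k^2$ and sum over $k<K$. The first relation in~\eqref{eq:theta} is an equality, so the sum telescopes whatever the sign of $\Exp[\Phi_k]-F(u)$. This gives~\eqref{eq:run} with
\begin{equation}\label{eq:ab}
\alpha=\theta_{K-1}^2\,\frac{1-\theta_0}{\theta_0^2},\qquad\beta=c\,\theta_{K-1}^2 .
\end{equation}
We use the following consequence of strong convexity. If $z^+$ minimizes $\ve g\cdot+\psi+\frac\eta2\norm{\cdot-z}^2$, then
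\begin{equation}\label{eq:three}
\ve g{z^+-z}+\psi(z^+)+\tfrac\eta2\norm{z^+-z}^2\le\ve g{u-z}+\psi(u)+\tfrac\eta2\big(\norm{z-u}^2-\norm{z^+-u}^2\big).
\end{equation}

\paragraph{Algorithm~\ref{alg:cd}.}
We have $x_{k+1}=(1-\theta_k)x_k-(n-1)\theta_kz_k+n\theta_kz_{k+1}$. By induction, $x_k=\sum_{s\le k}\gamma_k^sz_s$ is a convex combination with deterministic weights and $\gamma_k^k\ge n\theta_k$. Indeed, the new weight of $z_k$ is at least $\theta_k(1-n\theta_k)\ge0$ and that of $z_{k+1}$ is $n\theta_k\ge n\theta_{k+1}$. Set $\hat\psi_k=\sum_s\gamma_k^s\psi(z_s)$ and $\Phi_k=f(x_k)+\hat\psi_k\ge F(x_k)$.

Let $\tilde z$ be the point obtained by updating all the blocks of $z_k$, and let $\Exp_k$ be the expectation over the index drawn at iteration $k$. By separability and blockwise smoothness,
\begin{align*}
\Exp_k[\hat\psi_{k+1}]&=(1-\theta_k)\hat\psi_k+\theta_k\psi(\tilde z),\\
\Exp_k[f(x_{k+1})]&\le f(y_k)+\theta_k\ve{\nabla f(y_k)}{\tilde z-z_k}+\tfrac{n\theta_k^2}2\norm{\tilde z-z_k}^2,\\
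\norm{z_k-u}^2-\norm{\tilde z-u}^2&=n\,\Exp_k\big[\norm{z_k-u}^2-\norm{z_{k+1}-u}^2\big].
\end{align*}
We add the first two lines and apply~\eqref{eq:three} with $\eta=n\theta_k$. By convexity,
\[
f(y_k)+\theta_k\ve{\nabla f(y_k)}{u-z_k}\le(1-\theta_k)f(x_k)+\theta_kf(u).
\]
With the third line, we obtain~\eqref{eq:step} for $c=n^2/2$. For $K=nm$ we have $n\theta_{K-1}\le2/m$, so~\eqref{eq:ab} gives $\alpha\le4/m^2$ and $\beta\le2/m^2$.

\paragraph{Algorithm~\ref{alg:fs}.}
Fix an inner step. Write $\theta=\theta_k\le1/2$, $z=z_{k,s}$, $z^+=z_{k,s+1}$ and
\[
w=(1-\theta)x_k+\theta z^+=y+\theta(z^+-z).
\]
The gradient of $f$ is $n$-Lipschitz, and
\[
\theta\ve{\nabla f(y)-g}{z^+-z}\le\tfrac1{4n}\norm{\nabla f(y)-g}^2+n\theta^2\norm{z^+-z}^2 .
\]
Therefore
\[
F(w)\le f(y)+(1-\theta)\psi(x_k)+\theta\Big(\ve g{z^+-z}+\psi(z^+)+\tfrac{3n\theta}2\norm{z^+-z}^2\Big)+\tfrac1{4n}\norm{\nabla f(y)-g}^2 .
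\]
Let $\Gamma=f(x_k)-f(y)-\ve{\nabla f(y)}{x_k-y}$. Conditionally on the past, $g$ has mean $\nabla f(y)$. Since each $f_i$ is convex with a $1$-Lipschitz gradient, its variance is at most
\[
n\sum_i\norm{\nabla f_i(y)-\nabla f_i(x_k)}^2\le2n\Gamma .
\]
So the last term in the bound on $F(w)$ has expectation at most $\Gamma/2\le(1-\theta)\Gamma$. We apply~\eqref{eq:three} with $\eta=3n\theta$ and use
\[
f(y)+\theta\ve{\nabla f(y)}{u-z}+(1-\theta)\Gamma=(1-\theta)f(x_k)+\theta\big(f(y)+\ve{\nabla f(y)}{u-y}\big).
\]
By convexity of $f$, this gives
\[
\Exp[F(w)]\le(1-\theta)\Exp[F(x_k)]+\theta F(u)+\tfrac{3n\theta^2}2\,\Exp\big[\norm{z-u}^2-\norm{z^+-u}^2\big].
\]
The point $x_{k+1}$ is the average of the $n$ points $w$. Averaging over $s$ yields~\eqref{eq:step} with $\Phi_k=F(x_k)$ and $c=3/2$. For $K=m$ we have $\theta_{K-1}\le2/m$, so $\alpha\le8/m^2$ and $\beta\le6/m^2$.\qed

\section{The lower bound on the number of tests}\label{app:tests}

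We prove Theorem~\ref{th:lower}. As in~\cite{Nem92}, we use quadratics whose spectral measures share their first moments.

\paragraph{A family of quadratics.}
Let $2\le M\le d$ be an integer and let $\phi\in(0,\pi]$ satisfy $\sin(M\phi/2)\ne0$. Define
\[
\lambda_i=\sin^2\Big(\frac\phi2+\frac{\pi i}M\Big)\in(0,1],\qquad i=0,\dots,M-1 .
\]
Let $A=\operatorname{diag}(\lambda_0,\dots,\lambda_{M-1},1,\dots,1)$. Let $b$ have its first $M$ entries equal to $M^{-1/2}$ and the others equal to zero. We set $f_{M,\phi}(x)=\frac12\ve{Ax}x-\ve bx$, $\psi=0$ and $\hat x_0=0$. Two classical trigonometric identities give
\begin{align}
\ve b{A^jb}&=\frac1\pi\int_0^\pi\sin^{2j}\vartheta\,d\vartheta\qquad(0\le j<M),\label{eq:moments}\\
\sum_{i=0}^{M-1}\frac1{\lambda_i}&=\frac{M^2}{\sin^2(M\phi/2)}.\label{eq:csc}
\end{align}
If $x=Q(A)b$ for a polynomial $Q$, and $P(\lambda)=1-\lambda Q(\lambda)$, then $2\delta(x)=\frac1M\sum_iP(\lambda_i)^2/\lambda_i$. Keeping the term $i=0$ and using~\eqref{eq:csc} for $\delta(0)$, we get
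\begin{equation}\label{eq:atom}
P(\lambda_0)^2\le\frac{M^2\lambda_0}{\sin^2(M\phi/2)}\cdot\frac{\delta(x)}{\delta(0)} .
\end{equation}

\paragraph{What a test can see.}
The quadratic of the theorem is $f_{M,\pi/M}$ with $M=2t+2$. Its smallest eigenvalue is $\sin^2(\pi/(2M))\ge1/M^2$. Let $t_0<t_1<\cdots$ be the test times of the method on it.

Fix $s$ with $t_s\le t$, and put $M_0=2t_s+2$. Consider any $f_{M,\phi}$ with $M_0\le M\le2M_0$. By~\eqref{eq:moments}, its vectors $b,Ab,\dots,A^{t_s}b$ have the same Gram matrix as those of the reference quadratic. After an orthogonal change of variables, which preserves~\eqref{eq:atom} and the condition number, the vectors themselves coincide. The two functions and their gradients then agree on the span of $b,\dots,A^{t_s-1}b$. This span contains the first $t_s$ queries and answers. So the method makes the same decisions on both problems, up to and including time $t_s$.

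Fix an integer $k$ with $t_s<k\le t_{s+1}$. On all these problems, $\hat x_k=Q(A)b$ for one and the same polynomial $Q$ of degree less than $k$. Let $P(\lambda)=1-\lambda Q(\lambda)$ and $S=k/C$. We claim that
\begin{equation}\label{eq:claim}
S\le M_0\,e^{2\pi C+2}.
\end{equation}
To prove it, we may assume that $S\ge6M_0$.

\paragraph{Bounds on $P$.}
Let $\sigma\in[1,S]$ and write $\lambda=\sigma^{-2}=\sin^2(\phi/2)$ with $\phi\in(0,\pi]$.

Suppose first that $\phi\le\pi/M_0$, and take $M=M_0$. Then $\lambda_0=\lambda$ is the smallest eigenvalue, so the condition number is $\sigma^2\ge2$. The overhead guarantee with $\ell=S/\sigma\ge1$ gives $\delta(\hat x_k)\le e^{-S/\sigma}\delta(0)$. The first factor in~\eqref{eq:atom} is at most $\pi^2/4<e$. Hence
\begin{equation}\label{eq:case1}
P(\lambda)^2\le e^{1-S/\sigma}\le1 .
\end{equation}

Suppose next that $\phi>\pi/M_0$, which implies $\sigma\le\pi/\phi<M_0$. As $M$ goes from $M_0$ to $2M_0$, the angle $M\phi$ advances by more than $\pi$, in steps of at most $\pi$. So $\cos(M\phi)\le0$ for one such $M$, that is, $\sin^2(M\phi/2)\ge1/2$. By~\eqref{eq:csc}, the condition number is at most $2M^2\le8M_0^2\le S^2$. The guarantee with $\ell=1$ gives $\delta(\hat x_k)\le\delta(0)$, and~\eqref{eq:atom} yields
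\begin{equation}\label{eq:case2}
P(\lambda)^2\le8\,(M_0/\sigma)^2 .
\end{equation}

\paragraph{Conclusion.}
We apply Lemma~\ref{lem:poly} with $R=\sqrt{S^2-1}$ and $\sigma=\sqrt{1+\tau^2}$.

For $M_0\le\sigma\le S$, inequality~\eqref{eq:case1} gives $E\ge S/\sigma-1\ge0$. The weight is at least $1$ and $d\tau\ge d\sigma$. So this range contributes at least $S\log(S/M_0)-S$.

For $\sigma<M_0$, inequalities~\eqref{eq:case1} and~\eqref{eq:case2} give $E\ge-3-2\log(M_0/\tau)$. The weight is at most $6/5$ there, because $R^2\ge35M_0^2$. So this range contributes at least
\[
-\frac65\int_0^{M_0}\Big(3+2\log\frac{M_0}\tau\Big)d\tau=-6M_0\ge-S .
\]

Therefore $S\log(S/M_0)-2S\le2\pi k=2\pi CS$, which is~\eqref{eq:claim}. Since $k\le t_{s+1}$ was arbitrary, $t_{s+1}$ is finite and, using $C\ge1$,
\[
t_{s+1}+1\le(t_s+1)\big(1+2Ce^{2\pi C+2}\big)\le(t_s+1)\,e^{10C}.
\]
By induction, $t_s+1\le e^{10Cs}\le t+1$ for all $s\le\log(t+1)/(10C)$.\qed

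\end{document}
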